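\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\sgn}{\operatorname{sgn}}
\allowdisplaybreaks

\title[Equivalent Hamiltonians]{The equivalent Hamiltonians generated by resonant screens and clusters:\\ The closure of the set of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{resolvent convergence, effective medium theory, point interactions, nonlocal metasurfaces, cloaking}

\begin{document}
\begin{abstract}
We determine the self-adjoint limits of Schr\"odinger operators $-\Delta+V$ on $L^2(\R^n)$, $n\geq 2$. The potential $V$ is real, smooth and supported in a given connected open set $\Omega$, with no restriction on its sign or size. We treat two kinds of convergence.
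\begin{enumerate}
\item In the strong resolvent sense, the limits are exactly the self-adjoint operators that commute with complex conjugation and agree with $-\Delta$ outside $\Omega$. For $\Omega=\R^n$, every real self-adjoint operator, local or not, is a limit.
\item In the norm resolvent sense, there is exactly one more condition: the resolvent must differ from the free one by a compact operator.
\end{enumerate}
In $\R^3$, the potentials can be taken to be clusters of small resonant wells. It follows that every unitary and reciprocal scattering matrix can be approximated at a fixed energy, and that one sequence of scalar potentials cloaks a ball at all energies outside a discrete set. The proof uses a thin screen that is slightly detuned from a collective resonance.
\end{abstract}
\maketitle

\section{Introduction}
A potential with structure on very small scales can behave like an operator of quite a different kind. Shrinking wells produce point interactions, and dense clusters of them produce effective potentials or impenetrable walls. The basic question behind such constructions is a closure problem: \emph{which Hamiltonians are limits of operators of the form $-\Delta+V$?}

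For $V\geq0$, the answer is due to Dal Maso and Mosco \cite{DM}. The limits are the operators $-\Delta+\mu$, where $\mu$ is a nonnegative measure that does not charge polar sets. For potentials of arbitrary sign, limits have been found one family at a time. They include point interactions \cite{AGHH}, $\delta$-interactions on hypersurfaces \cite{BEHL}, and $\delta'$-type interactions on the line \cite{ENZ,GH}. In the other direction, clusters of point interactions are known to reproduce potentials and measures \cite{FHT,BFT}. We refer to \cite{Ex} for the approximation questions raised by interactions on curves. Complete closure theorems exist in neighbouring settings. Camar-Eddine and Seppecher treated the diffusion and elasticity functionals \cite{CS1,CS2}, Milton and Seppecher treated networks at a fixed frequency \cite{MS}, and Cheon, Exner and Turek treated the couplings at a vertex of a quantum graph \cite{CET}. To our knowledge, the closure of the Schr\"odinger operators themselves has not been determined in any dimension $n\geq2$.

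In this paper we determine it in all these dimensions, for both strong and norm resolvent convergence. Only the obvious necessary conditions survive. In particular, a limit need not be local or bounded below, and its kinetic term need not be the Laplacian.

Our starting point is the work of Ammari, Challa, Choudhury and Sini \cite{ACCS} on bubbly media. They show that a layer of nearly resonant bubbles acts as a surface potential inversely proportional to the detuning. Both the size and the sign of this potential can therefore be chosen. Each bubble resonates on its own, and the resulting potential is local. We apply the same principle to a \emph{collective} resonance, namely a fast wave guided around a thin spherical screen. The equivalent surface potential then couples distant points of the sphere, and sums of such couplings generate all the others. We also use their comparison between the Foldy--Lax system and the Lippmann--Schwinger equation to return from smooth potentials to clusters.

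Three further ingredients have known antecedents. A resonant thin layer that reverses the sign of a wave is a familiar one-dimensional effect, see \cite{GH}. Exciting a guided wave by a modulated surface impedance is the principle of holographic antennas \cite{Fong}. Joining two couplings through an auxiliary state of high energy is the idea of the mediator gadgets of \cite{OT}.

Section \ref{s:back} fixes the notation and recalls the results that we use. Section \ref{s:main} states and discusses the theorems, and section \ref{s:formal} explains the construction formally. The proofs occupy sections \ref{s:screen}--\ref{s:scat}. Two technical lemmas are proved in the appendices.

\section{Background and notations}\label{s:back}
Let $n\geq2$ and let $\Omega\subset\R^n$ be nonempty, open and connected. We write $\Sp$ for the unit sphere and $B_r$ for the ball of radius $r$ about the origin. An operator is \emph{real} if it commutes with complex conjugation. For real functions $f,g$ we set
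\[(f\otimes g)u:=\langle u,g\rangle f,\qquad f\odot g:=f\otimes g+g\otimes f.\]
For a self-adjoint operator $H$ on $L^2(\R^n)$, let $R(H):=(H-i)^{-1}$. Unless stated otherwise, $H_k\to H$ means $\|R(H_k)-R(H)\|\to0$. Strong resolvent convergence means that $R(H_k)\to R(H)$ strongly. We call $R(H)$ \emph{locally compact} if it is compact from $L^2(\R^n)$ to $L^2(B_r)$ for every $r$. We set
\[\mathscr S(\Omega):=\{-\Delta+V:\ V\in C_c^\infty(\Omega;\R)\},\]
and we denote by $\CC$ the set of self-adjoint norm resolvent limits of $\mathscr S(\Omega)$. All members of $\mathscr S(\Omega)$ extend the operator
\[H_{\min}:=-\Delta\quad\text{on}\quad\{u\in H^2(\R^n):\ u=0\text{ a.e. in }\Omega\}.\]

\subsection*{Bounded perturbations and forms}
If $W$ is bounded and symmetric, then
\[R(H+W)-R(H'+W)=\big(I-R(H+W)W\big)\big(R(H)-R(H')\big)\big(I-WR(H'+W)\big).\]
Consequently
\begin{equation}\label{bdd}
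H_k\to H\quad\Longrightarrow\quad H_k+W\to H+W .
\end{equation}

By a \emph{form} we mean a Hermitian form $b$ on $H^1(\R^n)$ with relative bound zero with respect to the Dirichlet integral. We write $-\Delta+b$ for the form sum. The \emph{form norm} of $b$ is $\sup|b(u,u)|/\|u\|_{H^1}^2$. If $b_k\to b$ in form norm, then the forms of $-\Delta+b_k+\mu$ are uniformly coercive for large $\mu$ and $k$, and their inverses converge from $H^{-1}$ to $H^1$. Hence
\begin{equation}\label{form}
b_k\to b\text{ in form norm}\quad\Longrightarrow\quad-\Delta+b_k\to-\Delta+b .
\end{equation}
For a bounded symmetric operator $\beta$ on $L^2(\Sp)$ and $r>0$, we define the form
\[\beta[r](u,u):=r^{n-2}\langle\beta\,u(r\,\cdot),u(r\,\cdot)\rangle_{L^2(\Sp)}.\]
For $r,r'$ in a compact subset of $(0,\infty)$, we have
\begin{equation}\label{trace}
\|u(r\,\cdot)\|_{L^2(\Sp)}\lesssim\|u\|_{H^1},\qquad
\|u(r\,\cdot)-u(r'\cdot)\|_{L^2(\Sp)}\lesssim|r-r'|^{1/2}\|u\|_{H^1}.
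\end{equation}
Suppose that $\beta$ is multiplication by a smooth real function and that $r\Sp\subset\Omega$. Mollifying in $r$ shows that $\beta[r]$ is a form-norm limit of potentials in $C_c^\infty(\Omega;\R)$. So the Laplacian plus any finite sum of such surface potentials belongs to $\CC$.

\subsection*{Point interactions and their scattering coefficients}
Let $n=3$, $\kappa>0$, $T:=-\Delta+\kappa^2$ and $\Phi(x):=e^{-\kappa|x|}/(4\pi|x|)$. The point interaction $H_{\alpha,Y}$ has distinct centres $y_1,\dots,y_M$ and parameters $\alpha_j\in\R$. Whenever the Foldy--Lax matrix $\Gamma$ below is invertible,
\begin{equation}\label{FL}
\begin{gathered}
(H_{\alpha,Y}+\kappa^2)^{-1}=T^{-1}+\sum_{j,k}(\Gamma^{-1})_{jk}\,\Phi(\cdot-y_j)\otimes\Phi(\cdot-y_k),\\
\Gamma_{jj}=\alpha_j+\frac{\kappa}{4\pi},\qquad \Gamma_{jk}=-\Phi(y_j-y_k)\quad(j\ne k),
\end{gathered}
\end{equation}
see \cite[Section II.1.1]{AGHH}. Fix a nonzero radial function $0\le\eta\in C_c^\infty(\R^3)$, let $\eta_0$ be its Newton potential, and put $Q:=-\eta/\eta_0\leq0$. Then $\eta_0$ is a positive solution of $(-\Delta+Q)\eta_0=0$ that decays like $1/|x|$. Thus $-\Delta+Q$ has a simple zero-energy resonance and no zero eigenvalue. By a \emph{cluster} we mean a potential
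\begin{equation}\label{cluster}
V_a(x)=\sum_{j=1}^M\frac{1+l_ja}{a^2}\,Q\Big(\frac{x-y_j}{a}\Big),\qquad l_j\in\R,\quad 1+l_ja>0 .
\end{equation}

\begin{theorem}[{\cite[Theorem II.1.2.1]{AGHH}}]\label{t:AGHH}
There is a constant $c_Q>0$ such that, for fixed $y_j$ and $l_j$, we have $-\Delta+V_a\to H_{\alpha,Y}$ as $a\to0$, with $\alpha_j=-c_Ql_j$.
\end{theorem}

\section{Main results}\label{s:main}
We first describe the closure. We then give applications to clusters and to scattering.

\subsection{The equivalent Hamiltonians}
\begin{theorem}\label{t:main}
Let $n\geq2$, let $\Omega\subset\R^n$ be nonempty, open and connected, and let $H$ be a self-adjoint operator on $L^2(\R^n)$. Consider the conditions
\begin{itemize}
\item[(a)] $H$ is real;
\item[(b)] $H$ extends $H_{\min}$;
\item[(c)] $R(H)-R(-\Delta)$ is compact.
\end{itemize}
Then the following statements hold.
\begin{enumerate}
\item $H$ is the strong resolvent limit of a sequence in $\mathscr S(\Omega)$ if and only if {\rm(a)} and {\rm(b)} hold.
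\item $H$ is the norm resolvent limit of a sequence in $\mathscr S(\Omega)$ if and only if {\rm(a)}, {\rm(b)} and {\rm(c)} hold.
\end{enumerate}
\end{theorem}

We comment on three aspects of this result.
\begin{enumerate}
\item \emph{Dynamics.} For $\Omega=\R^n$, condition (b) is empty. By Trotter's theorem, every real self-adjoint $H$ admits static potentials $V_k$ such that $e^{-it(-\Delta+V_k)}\to e^{-itH}$ strongly, locally uniformly in $t$. One may take $H=\sqrt{1-\Delta}$, or $H=0$, which freezes the evolution, or $H=+\Delta$, which reverses it.

\item \emph{Singular interactions.} Let $\Sigma\subset\Omega$ be compact. Every real self-adjoint extension of $-\Delta|_{C_c^\infty(\R^n\setminus\Sigma)}$ with locally compact resolvent satisfies (a)--(c), by Lemma \ref{l:A}. This covers the interactions of \cite{EK} on closed curves in $\R^3$, as well as $\delta'$, Neumann and Robin conditions on smooth closed surfaces. It also covers $-\nabla\cdot A\nabla$ for any real, symmetric, bounded and uniformly elliptic matrix $A$ that equals $I$ outside $\Sigma$.

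\item \emph{Limitations.} The theorem is false for $n=1$. There, $1_{(-\infty,0)}R(-\Delta+V)1_{(0,\infty)}$ has rank one, and the rank cannot increase in the limit. The approximating operators cannot in general have a common lower bound, since $e^{-tH}$ would then preserve positivity. Our proof uses iterated limits and gives no rate.
\end{enumerate}

\subsection{Application to clusters of resonant wells}
\begin{theorem}\label{t:cluster}
Let $n=3$. Theorem \ref{t:main} remains true if $\mathscr S(\Omega)$ is replaced by either of the following families:
\begin{enumerate}
\item the point interactions $H_{\alpha,Y}$ with finitely many centres in $\Omega$;
\item the operators $-\Delta+V$, where $V$ is a cluster \eqref{cluster} supported in $\Omega$.
\end{enumerate}
In the second case, the approximating potentials satisfy $V_k\leq0$, and they can be chosen so that $\|V_k\|_{L^p}\to0$ for every $1\le p<3/2$.
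\end{theorem}

The positions and the detunings of otherwise identical wells are therefore enough to generate every admissible Hamiltonian.

\subsection{Application to scattering and cloaking}
Let $V$ be real, bounded and compactly supported, and let $E>0$. We denote by $u_V^\infty(\hat x,\theta;E)$ the far field generated by the incident wave $e^{i\sqrt E\,\theta\cdot x}$, and by $S_V(E)$ the scattering matrix on $L^2(\Sp)$. Set $(\mathcal J\varphi)(\theta):=\overline{\varphi(-\theta)}$. It is classical that $S=S_V(E)$ satisfies
\begin{equation}\label{Sadm}
S\text{ is unitary},\qquad S-I\text{ is compact},\qquad\mathcal JS\mathcal J=S^* .
\end{equation}
The last identity is reciprocity.

\begin{theorem}\label{t:scat}
Let $n\geq2$.
\begin{enumerate}
\item Let $\Omega$ be any ball and let $E>0$. The norm closure of $\{S_V(E):V\in C_c^\infty(\Omega;\R)\}$ is the set of all operators that satisfy \eqref{Sadm}.
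\item Let $\Omega=\{1<|x|<2\}$. There are $V_k\in C_c^\infty(\Omega;\R)$ with the following property. Let $q$ be any real bounded potential supported in $\overline{B_1}$, and let $I\subset(0,\infty)$ be any compact set that contains no Dirichlet eigenvalue of $-\Delta+q$ in $B_{3/2}$. Then
\[u^\infty_{V_k+q}(\hat x,\theta;E)\to0\quad\text{uniformly in }\hat x,\theta\in\Sp\text{ and }E\in I .\]
\end{enumerate}
For $n=3$, the potentials in both statements can be taken to be clusters.
\end{theorem}

Ramm \cite{Ramm} showed that an arbitrary far field can be approximated for one incident direction. Part (1) prescribes all incident directions together, using only real potentials. For $n=3$, the corresponding acoustic medium $1-V/E$ is lossless and at least $1$.

Greenleaf, Kurylev, Lassas and Uhlmann \cite{GKLU} constructed approximate quantum cloaks for a prescribed energy. The sequence in part (2) depends neither on the energy nor on the hidden potential. As in their work, the exceptional energies belong to states trapped in the cloaked region.

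\section{Formal arguments}\label{s:formal}
\subsection{Arguments to generate a nonlocal screen}
In the variable $t=\log(|x|/\rho)$, the Laplacian acts on spherical harmonics of degree $l$ as $-\partial_t^2+\nu^2$, where $\nu=l+(n-2)/2$. We place two attractive layers of strength $1/h$ at $t=\pm h$. Let $p$ and $m$ be the even and odd parts of the values of the field on these layers. The stiffness of $m$ and of $p$ is, respectively,
\[\nu(1+\coth h\nu)-h^{-1}\qquad\text{and}\qquad\nu(1+\tanh h\nu)-h^{-1}.\]
For fixed $\nu$ and $h\to0$, the first tends to $\nu$ and the second to $-\infty$. So a slowly varying wave crosses the screen and only changes sign.

The second stiffness vanishes at a large value $\nu_*$, of order $1/h$. This is a guided wave. We choose $h$ so that the harmonics of degree $N$ miss $\nu_*$ by a small amount $\delta$. Their stiffness is then about $\gamma\delta$ for a constant $\gamma>0$. Their mass in $L^2(\R^n)$ is only of order $1/N$, so the resolvent does not see them.

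Now add $\pm\sigma$ to the two layers, where $\sigma$ oscillates like a harmonic of degree $N$. This modulation converts slow waves into guided ones and back. Eliminating $p$ leaves, to leading order in $\delta$, the surface potential
\begin{equation}\label{formal}
-\frac{2}{\gamma\delta}\,\sigma\,\Pi_N\,\sigma,
\end{equation}
where $\Pi_N$ is the projection onto the harmonics of degree $N$. As in \cite{ACCS}, the sign is chosen by the side on which we detune. Because of $\Pi_N$, this potential is nonlocal along great circles.

\subsection{Arguments to generate all Hamiltonians}
By \eqref{bdd}, bounded perturbations that can be realized separately can also be realized together. We average \eqref{formal} over the radius to obtain a bounded operator, and then over the centre to obtain $f\odot g$ for $f,g$ with nearby supports. A relay argument removes the restriction on the supports. Finally, perturbations of finite rank are dense among the operators allowed by Theorem \ref{t:main}.

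\section{The case of spherical screens}\label{s:screen}
The spheres in this section are centred at the origin. The results hold for any centre by translation.

\subsection{The surface equations and corresponding estimates}
Let $\Pi_l$ be the projection of $L^2(\Sp)$ onto the spherical harmonics of degree $l$. Put $\nu_l:=l+(n-2)/2$, except that $\nu_0:=1/2$ when $n=2$. Set
\[L:=\sum_l\nu_l\Pi_l\geq\tfrac12,\qquad\Lambda^2:=-\Delta_\Sp+\tfrac14(n-2)^2 .\]
Then $L^2-\Lambda^2$ is bounded, and $L^{-1/2}$ is compact.

The function $\psi(x):=x(1+\tanh x)$ satisfies $\psi'\geq1$ on $[0,\infty)$. Let $x_*$ be the solution of $\psi(x_*)=1$, and let $\gamma:=\psi'(x_*)$. Fix $\delta$ with $0<|\delta|\leq1/2$. For $N\geq4$, define
\begin{equation}\label{tune}
h:=\frac{x_*}{\nu_N-\delta},\qquad
\mathsf E:=L(1+\tanh hL)-h^{-1},\qquad
\mathsf O:=L(1+\coth hL)-h^{-1}.
\end{equation}
These objects depend on $N$. All limits below are taken as $N\to\infty$ with $\delta$ fixed.

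The eigenvalues of $\mathsf E$ are $e_l=(\psi(h\nu_l)-\psi(x_*))/h$. The mean value theorem gives
\begin{equation}\label{el}
|e_l|\geq|\nu_l-\nu_N+\delta|,\qquad e_N\to\gamma\delta .
\end{equation}
In particular, $|e_l|\to\infty$ for each fixed $l$, and
\begin{equation}\label{Einv}
\|\mathsf E^{-1}\|\leq|\delta|^{-1},\qquad\|(I-\Pi_N)\mathsf E^{-1}\|\leq2,\qquad\|\mathsf E^{-1}L^{-1/2}\|\to0 .
\end{equation}
For the last claim, use $|e_l|\geq N/2-1$ when $l\leq N/2$, and $\nu_l\geq N/2$ otherwise. Since $0\leq x\coth x-1\leq\min(x,x^2)$, we also have
\begin{equation}\label{Oest}
L\leq\mathsf O\leq2L,\qquad\mathsf OY\to LY\quad\text{for each spherical harmonic }Y .
\end{equation}

Let $s_N$ be smooth real functions on $\Sp$ with $|s_N|\leq1/4$, and put $\sigma_N:=|\delta|^{1/2}s_N$. By \eqref{Einv}, $\|\sigma_N\mathsf E^{-1}\sigma_N\|\leq1/16$. After passing to a subsequence, we may therefore assume that
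\begin{equation}\label{beta}
-2\,\sigma_N\mathsf E^{-1}\sigma_N\to\beta\quad\text{in the weak operator topology},\qquad\|\beta\|\leq\tfrac18 .
\end{equation}
We work on the cylinder $Z:=\R\times\Sp$, and write $\delta_{t_0}$ for the surface measure on $\{t=t_0\}$.

\begin{lemma}\label{l:cyl}
Assume \eqref{beta}. Let $F_N\rightharpoonup F$ in $L^2(Z)$, and let $v_N\in H^1(Z)$ be weak solutions of
\begin{equation}\label{cyl}
(-\partial_t^2+L^2)v_N+(-h^{-1}+\sigma_N)v_N\,\delta_h+(-h^{-1}-\sigma_N)v_N\,\delta_{-h}=F_N .
\end{equation}
Then $\sgn(t)\,v_N\to w$ in $L^2_{loc}(Z)$, where $w\in H^1(Z)$ is the unique solution of
\begin{equation}\label{cyllim}
(-\partial_t^2+L^2)w+\big(\beta w(0)\big)\,\delta_0=\sgn(t)F .
\end{equation}
\end{lemma}

\begin{proof}
The energy $\|\partial_tw\|^2+\|Lw\|^2$ is at least $2\langle Lw(0),w(0)\rangle\geq\|w(0)\|^2$. Since $\|\beta\|\le1/8$, problem \eqref{cyllim} is coercive and has a unique solution. It is therefore enough to argue along subsequences.

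\emph{Reduction to the surface.} Define $p_N,m_N$ by $v_N(\pm h)=p_N\pm m_N$. We introduce the even and odd extensions
\[
\mathcal Ep:=\begin{cases}\dfrac{\cosh tL}{\cosh hL}\,p,&|t|\leq h,\\[2mm] e^{-(|t|-h)L}p,&|t|>h,\end{cases}
\qquad
\mathcal Om:=\begin{cases}\dfrac{\sinh tL}{\sinh hL}\,m,&|t|\leq h,\\[2mm] \sgn(t)e^{-(|t|-h)L}m,&|t|>h.\end{cases}
\]
On $|t|\le h$ we have $|\sinh t\nu|/\sinh h\nu\leq\cosh t\nu/\cosh h\nu\leq1$. Integrating in $t$ on each eigenspace of $L$ gives
\begin{equation}\label{ext}
\|\mathcal Ep\|^2_{L^2(Z)}\leq3\|L^{-1/2}p\|^2,\qquad\|\mathcal Om\|^2_{L^2(Z)}\leq3\|L^{-1/2}m\|^2 .
\end{equation}
Write $v_N=v_N^D+\mathcal Ep_N+\mathcal Om_N$, so that $v_N^D$ vanishes at $t=\pm h$. The three terms are orthogonal for the energy. The last two have energies $2\langle L(1+\tanh hL)p_N,p_N\rangle$ and $2\langle L(1+\coth hL)m_N,m_N\rangle$.

Testing \eqref{cyl} with functions that vanish at $t=\pm h$ shows that $v_N^D$ solves the Dirichlet problem with source $F_N$. Thus $v_N^D$ is bounded in $H^1(Z)$. Testing with even and odd extensions gives
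\begin{equation}\label{system}
\mathsf Ep_N+\sigma_Nm_N=\tfrac12\mathcal E^*F_N,\qquad
\mathsf Om_N+\sigma_Np_N=\tfrac12\mathcal O^*F_N .
\end{equation}
Eliminating $p_N$, we obtain
\begin{equation}\label{schur}
(\mathsf O-\sigma_N\mathsf E^{-1}\sigma_N)m_N=\tfrac12\mathcal O^*F_N-\tfrac12\sigma_N\mathsf E^{-1}\mathcal E^*F_N .
\end{equation}

\emph{The odd part.} By \eqref{ext}, $L^{1/2}\mathcal E^*F_N$ and $L^{1/2}\mathcal O^*F_N$ are bounded in $L^2(\Sp)$. The last term of \eqref{schur} therefore tends to zero, by \eqref{Einv}. The operator on the left is at least $L-1/16\geq L/2$. Hence $L^{1/2}m_N$ is bounded, and along a subsequence $m_N\to m$ in $L^2(\Sp)$, with $m\in H^{1/2}(\Sp)$.

For a fixed harmonic $Y$, we have $\mathcal OY\to\sgn(t)e^{-|t|L}Y$ in $L^2(Z)$. We test \eqref{schur} with $Y$ and use \eqref{Oest} and \eqref{beta}. This gives
\begin{equation}\label{mlim}
\langle(2L+\beta)m,Y\rangle=\langle\sgn(t)F,e^{-|t|L}Y\rangle_{L^2(Z)} .
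\end{equation}
Moreover, \eqref{ext} and density give $\mathcal Om_N\to\sgn(t)e^{-|t|L}m$ in $L^2(Z)$.

\emph{The even part.} By \eqref{system} and \eqref{Einv}, $p_N$ is bounded in $L^2(\Sp)$. Its components of any fixed degree $l$ tend to zero, because $|e_l|\to\infty$. So $p_N\rightharpoonup0$. Compactness of $L^{-1/2}$ and \eqref{ext} then give $\mathcal Ep_N\to0$ in $L^2(Z)$.

\emph{The limit.} Along a subsequence, $v_N^D\to v^D$ weakly in $H^1(Z)$ and strongly in $L^2_{loc}(Z)$. The limit solves $(-\partial_t^2+L^2)v^D=F$ for $t\neq0$. It vanishes at $t=0$, since $\|v_N^D(0)\|\leq h^{1/2}\|\partial_tv_N^D\|$. Consequently
\[\sgn(t)v_N\to w:=\sgn(t)v^D+e^{-|t|L}m\in H^1(Z).\]
This function satisfies \eqref{cyllim} against test functions that vanish at $t=0$. By \eqref{mlim}, it also does so against the functions $e^{-|t|L}Y$. These two classes span a dense subspace of $H^1(Z)$.
\end{proof}

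\subsection{The asymptotic approximations}
Let $\rho_1,\dots,\rho_J$ be distinct positive radii with $\rho_j\Sp\subset\Omega$. For each $j$, let $\sigma_{j,N}$ be as above, and suppose that \eqref{beta} holds with limit $\beta_j$ along a common subsequence. For large $N$, the operator
\[H_N:=-\Delta+\sum_{j=1}^J\Big((-h^{-1}+\sigma_{j,N})[\rho_je^{h}]+(-h^{-1}-\sigma_{j,N})[\rho_je^{-h}]\Big)\]
belongs to $\CC$, as explained after \eqref{trace}. Let $U$ be multiplication by $\prod_j\sgn(|x|-\rho_j)$.

\begin{proposition}\label{p:screen}
Set $H:=-\Delta+\sum_j\beta_j[\rho_j]$. Then $H_N\to UHU$, and $H\in\CC$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{l:A}(2). Let $f_N\rightharpoonup f$ in $L^2(\R^n)$ and $u_N:=R(H_N)f_N$. Self-adjointness gives $\|u_N\|\leq\|f_N\|$, so $u_N\rightharpoonup u$ along a subsequence. Away from the spheres $\rho_j\Sp$, interior estimates bound $u_N$ in $H^2_{loc}$. The convergence is locally strong there, and $(-\Delta-i)u=f$.

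Near $\rho_j\Sp$, write $x=\rho_je^ty$ with $y\in\Sp$, and set $\tilde u_N:=|x|^{(n-2)/2}u_N$. In these variables, $-\Delta u_N=|x|^{-(n+2)/2}(-\partial_t^2+\Lambda^2)\tilde u_N$, and $\beta[\rho_je^{t_0}]$ becomes the surface term $\beta\,\delta_{t_0}$. Let $\chi(t)$ be a smooth cutoff that equals $1$ near $t=0$ and whose support meets no other sphere $\rho_i\Sp$. For large $N$, the function $v_N:=\chi\tilde u_N$ solves \eqref{cyl} with
\[F_N=\chi|x|^{(n+2)/2}(f_N+iu_N)+(L^2-\Lambda^2)v_N-[\partial_t^2,\chi]\tilde u_N .\]
This sequence converges weakly in $L^2(Z)$, since the commutator is supported where the interior estimates apply.

Near the sphere, $U=\pm\sgn(t)$. Lemma \ref{l:cyl} therefore shows that $Uu_N\to Uu$ in $L^2$ near the sphere. It also shows that $Uu$ is in $H^1$ there and solves $(H-i)Uu=Uf$ weakly. Outside a large ball, $u$ and $\Delta u$ are in $L^2$, so $Uu\in H^1(\R^n)$. Hence $u=R(UHU)f$. This identifies the limit along every subsequence, and Lemma \ref{l:A}(2) gives $H_N\to UHU$. In particular, $UHU\in\CC$.

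It remains to remove $U$. Taking all $\sigma_{j,N}=0$ gives $U(-\Delta)U\in\CC$. By \eqref{bdd}, the operator $U(-\Delta+V)U=U(-\Delta)U+V$ belongs to $\CC$ for every $V\in C_c^\infty(\Omega;\R)$. Passing to the closure, we get $U\CC U\subset\CC$. Since $U^2=I$, it follows that $H\in\CC$.
\end{proof}

We now choose the modulation. Fix orthogonal unit vectors $e,e'$. Write the points of $\Sp$ as
\[y(\theta,\omega)=e\cos\theta+\omega\sin\theta,\qquad0\le\theta\le\pi,\quad\omega\in\Sp':=\Sp\cap e^\perp.\]
For $n=2$, the set $\Sp'$ has two points and carries the counting measure. We call $g$ a \emph{profile} if it is smooth, real and compactly supported in $\{y\in\Sp:y\cdot e'>0\}$. In particular, a profile vanishes near $\pm e$. For a profile $g$, define the bounded operator $A_g:L^2(\Sp)\to L^2(\Sp')$ by
\[(A_g\varphi)(\omega):=\int_0^\pi(g\varphi)(y(\theta,\omega))\,(\sin\theta)^{(n-2)/2}\,d\theta .\]

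\begin{proposition}\label{p:nonlocal}
Let $g_1,\dots,g_J$ be profiles with $|g_j|\leq1/4$. Then, for both signs,
\[-\Delta\pm\frac1{2\pi\gamma}\sum_{j=1}^J(A_{g_j}^*A_{g_j})[\rho_j]\in\CC .\]
\end{proposition}

\begin{proof}
Take $s_{j,N}:=g_j\cos\big(\nu_N\theta-(n-2)\pi/4\big)$. We split
\[\sigma_{j,N}\mathsf E^{-1}\sigma_{j,N}=\frac{|\delta|}{e_N}\,s_{j,N}\Pi_Ns_{j,N}+|\delta|\,s_{j,N}(I-\Pi_N)\mathsf E^{-1}s_{j,N}.\]
By \eqref{Einv}, the last term has norm at most $|\delta|/8$. By Lemma \ref{l:B}, $s_{j,N}\Pi_Ns_{j,N}$ converges weakly to $(4\pi)^{-1}A_{g_j}^*A_{g_j}$. In view of \eqref{el}, any limit $\beta_j$ in \eqref{beta} satisfies
\[\Big\|\beta_j+\frac{\sgn\delta}{2\pi\gamma}A_{g_j}^*A_{g_j}\Big\|\leq\frac{|\delta|}4 .\]
Apply Proposition \ref{p:screen}. Then let $\delta\to0$ from either side, using \eqref{form} and \eqref{trace}.
\end{proof}

\section{The case of general Hamiltonians}\label{s:general}
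\subsection{The separable potentials}
Let $W$ be bounded and symmetric. We first note that
\begin{equation}\label{add}
-\Delta+W\in\CC\ \text{ and }\ H\in\CC\quad\Longrightarrow\quad H+W\in\CC .
\end{equation}
Indeed, \eqref{bdd} gives $(-\Delta+W)+V\in\CC$ for every $V\in C_c^\infty(\Omega;\R)$. If $-\Delta+V_k\to H$, then \eqref{bdd} also gives $-\Delta+V_k+W\to H+W$.

Let $\WW$ be the set of bounded symmetric operators $W$ such that $-\Delta+sW\in\CC$ for all $s\in\R$. By \eqref{add}, $\WW$ is a real vector space. By \eqref{form}, it contains every bounded symmetric operator that is a form-norm limit of its elements. We identify these operators with their quadratic forms.

\begin{lemma}\label{l:near}
Suppose that $B(x_0,6r_0)\subset\Omega$. Then $f\odot g\in\WW$ for all real $f,g\in C_c^\infty(B(x_0,r_0))$.
\end{lemma}

\begin{proof}
\emph{Averaging over the radius.} Let $c\in\R^n$, and let $I\subset(0,\infty)$ be a compact interval with $c+r\Sp\subset\Omega$ for all $r\in I$. For a profile $g_0$, the form
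\[b_{g_0}(u):=\int_I\|A_{g_0}u(c+r\,\cdot)\|^2_{L^2(\Sp')}\,dr\]
is bounded on $L^2(\R^n)$. Given $s\in\R$, divide $I$ into $J$ equal intervals with midpoints $\rho_j$, and set
\[g_j:=\big(2\pi\gamma\,|s|\,\rho_j^{2-n}|I|/J\big)^{1/2}g_0 .\]
For large $J$ we have $|g_j|\leq1/4$. The forms in Proposition \ref{p:nonlocal}, with the sign of $s$, are then Riemann sums for $sb_{g_0}$. By \eqref{trace}, they converge in form norm. Thus $b_{g_0}\in\WW$. By polarization, $\WW$ contains
\begin{equation}\label{polar}
\operatorname{Re}\int_I\big\langle A_{g_1}u(c+r\,\cdot),A_{g_2}u(c+r\,\cdot)\big\rangle_{L^2(\Sp')}\,dr
\end{equation}
for any two profiles $g_1,g_2$.

\emph{Averaging over the centre.} Fix $d\in\R^n$ with $0<|d|\leq2r_0$. Take $e=d/|d|$ and any unit vector $e'\perp e$. Put
\[y_1:=y(2\pi/3,e'),\qquad y_2:=y(\pi/3,e'),\qquad c_0:=-|d|y_1 .\]
Since $y_2-y_1=e$, the points $0$ and $d$ lie on the same meridian of the sphere $c_0+|d|\Sp$.

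Let $0<\varepsilon<r_0$. Choose profiles $g_i\geq0$ with $g_i(y_i)>0$ and with small supports around $y_i$. Choose a short interval $I$ around $|d|$. After normalization, \eqref{polar} with centre $c=c_0+z$ becomes
\[b_{\varepsilon,z}(u)=\operatorname{Re}\int u(z+x)\,\overline{u(z+x')}\,d\mu_\varepsilon(x,x'),\]
where $\mu_\varepsilon$ is a probability measure supported in $B(0,\varepsilon)\times B(d,\varepsilon)$. For $z\in B(x_0,r_0)$, all the spheres involved lie in $B(x_0,6r_0)$. Hence $b_{\varepsilon,z}\in\WW$.

We shall use repeatedly the estimate
\begin{equation}\label{transl}
\|u(\cdot+z)-u(\cdot+z')\|_{L^2}\leq|z-z'|\,\|u\|_{H^1}.
\end{equation}
Since $b_{\varepsilon,0}$ is bounded on $L^2$, \eqref{transl} shows that $z\mapsto b_{\varepsilon,z}$ is continuous in form norm. So $\int a(z)b_{\varepsilon,z}\,dz\in\WW$ for every real $a\in C_c(B(x_0,r_0))$. By Fubini's theorem and \eqref{transl}, this form differs from
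\begin{equation}\label{shift}
\operatorname{Re}\int a(z)\,u(z)\,\overline{u(z+d)}\,dz
\end{equation}
by at most $2\varepsilon\|a\|_\infty$ in form norm. Letting $\varepsilon\to0$, we find that \eqref{shift} belongs to $\WW$.

\emph{Averaging over the displacement.} Take $a(z)=f(z)g(z+d)$, which vanishes when $|d|\geq2r_0$. By \eqref{transl}, the form \eqref{shift} depends continuously on $d$ in form norm. Its integral over $d\in\R^n$ therefore belongs to $\WW$. This integral is $\operatorname{Re}\big(\langle u,f\rangle\overline{\langle u,g\rangle}\big)$, which is the form of $\frac12f\odot g$.
\end{proof}

The next lemma allows two couplings to be joined through a relay.

\begin{lemma}\label{l:relay}
Let $T:=-\Delta+1$. Let $f_0\not\equiv0$ and $\zeta_k$ be real functions in $C_c^\infty(\R^n)$, supported in a fixed ball, with $\|\zeta_k\|_{H^1}=1$ and $\|\zeta_k\|_{L^2}\to0$. Then
\[-\Delta+f_0\odot T\zeta_k\ \to\ -\Delta-f_0\otimes f_0 .\]
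\end{lemma}

\begin{proof}
Let $f_k\rightharpoonup f$ and $u_k:=R(-\Delta+f_0\odot T\zeta_k)f_k$. Put $\tau_k:=\langle u_k,T\zeta_k\rangle$ and $\tilde f_k:=f_k+(1+i)u_k$. The sequences $u_k$ and $\tilde f_k$ are bounded in $L^2$, and
\begin{equation}\label{relay}
u_k+\langle u_k,f_0\rangle\zeta_k+\tau_kT^{-1}f_0=T^{-1}\tilde f_k .
\end{equation}
Taking $L^2$ norms shows that $\tau_k$ is bounded. Then \eqref{relay} shows that $u_k$ is precompact in $L^2_{loc}$. Pairing \eqref{relay} with $T\zeta_k$ gives
\[\tau_k+\langle u_k,f_0\rangle=\langle\tilde f_k-\tau_kf_0,\zeta_k\rangle\to0 .\]
So every limit point $u$ solves $(-\Delta-i)u-\langle u,f_0\rangle f_0=f$. Lemma \ref{l:A}(2) completes the proof.
\end{proof}\begin{proposition}\label{p:sep}
We have $f\odot g\in\WW$ for all $f,g\in C_c^\infty(\Omega;\R)$.
\end{proposition}

\begin{proof}
For $x,y\in\Omega$, write $x\sim y$ if $f\odot g\in\WW$ for all real test functions $f,g$ supported in sufficiently small neighbourhoods of $x$ and $y$, respectively. This relation is symmetric. By Lemma \ref{l:near}, each point is related to all nearby points.

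Suppose that $x\sim z\sim y$. Take $f$ supported near $x$ and $g$ supported near $y$. Take $\zeta_k$ as in Lemma \ref{l:relay}, supported in a small ball about $z$. Then $(f-g)\odot T\zeta_k\in\WW$, so
\[-\Delta-(f-g)\otimes(f-g)\in\CC .\]
The operators $f\otimes f$ and $g\otimes g$ belong to $\WW$ by Lemma \ref{l:near}. Adding them by \eqref{add} gives $-\Delta+f\odot g\in\CC$. Since $f$ may be multiplied by any real number, $x\sim y$.

Thus $\sim$ is an equivalence relation with open classes. Since $\Omega$ is connected, there is only one class. The result follows by applying a sufficiently fine partition of unity to $f$ and $g$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
\emph{Necessity.} The members of $\mathscr S(\Omega)$ satisfy (a)--(c). Reality passes to strong resolvent limits. So does (b), because it says that $R(H)(-\Delta-i)u=u$ for all $u$ in the domain of $H_{\min}$. Condition (c) passes to norm limits.

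\emph{Sufficiency.} Assume (a) and (b). Choose $\lambda<0$ that is not an eigenvalue of $H$. If (c) holds, then the essential spectrum of $H$ is $[0,\infty)$, and we choose $\lambda$ in the resolvent set. Put
\[T:=-\Delta-\lambda,\qquad X:=(H-\lambda)^{-1},\qquad K:=X-T^{-1}.\]
The operators $X$ and $K$ are real and self-adjoint, although possibly unbounded. By (b), $K$ vanishes on $\mathcal N:=T\,\mathrm{Dom}(H_{\min})$.

A function $f$ lies in $\mathcal N$ exactly when $T^{-1}f=0$ in $\Omega$. Hence $\mathcal N^\perp$ is the closure of $T^{-1}C_c^\infty(\Omega)$. Choose $f_j\in C_c^\infty(\Omega;\R)$ such that the functions $T^{-1}f_j$ form an orthonormal basis of $\mathcal N^\perp$. Let $P_m$ be the projection onto the span of the first $m$ of them.

If (c) holds, then $K$ is compact and $P_mKP_m\to K$ in norm.

In general, set $K_r:=K1_{[-r,r]}(K)$. This operator is bounded and real, and it vanishes on $\mathcal N$. Thus $P_mK_rP_m\to K_r$ strongly as $m\to\infty$. Also $K_ru\to Ku$ as $r\to\infty$, for every $u$ in the domain of $X$. It follows that $T^{-1}+K_r\to X$ in the strong resolvent sense. Since this convergence is metrizable, we can take a diagonal sequence.

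In both cases, $X$ is therefore a limit of operators
\begin{equation}\label{XM}
X'=T^{-1}+T^{-1}\mathsf FM\mathsf F^*T^{-1},\qquad\mathsf F:\mathbb C^m\ni\xi\mapsto\sum_{j=1}^m\xi_jf_j,
\end{equation}
where $M$ is a real symmetric matrix. The limit is in norm if (c) holds, and in the strong resolvent sense otherwise.

Let $G:=\mathsf F^*T^{-1}\mathsf F$. After multiplying $M$ by a number arbitrarily close to $1$, we may assume that $I+GM$ is invertible. The matrix $A:=-M(I+GM)^{-1}$ is then real and symmetric, and $M+A+AGM=0$. Direct multiplication shows that
\[X'=(H'-\lambda)^{-1},\qquad H':=-\Delta+\mathsf FA\mathsf F^* .\]
By Proposition \ref{p:sep}, $H'\in\CC$. Finally,
\[R(H')=X'\big(I+(\lambda-i)X'\big)^{-1}\]
is an affine function of the resolvent of $X'$ at the nonreal point $(i-\lambda)^{-1}$. The same formula relates $R(H)$ to $X$. So the operators $H'$ converge to $H$ in the required sense. Each of them is a norm resolvent limit of $\mathscr S(\Omega)$, and a diagonal sequence finishes the proof. \qed

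\subsection{Proof of Theorem \ref{t:cluster}}
Clusters supported in $\Omega$ give operators in $\mathscr S(\Omega)$. By Theorem \ref{t:AGHH}, every point interaction with centres in $\Omega$ is a limit of such operators. Along this limit, $\|V_a\|_{L^p}=O(a^{3/p-2})$, and the measure of the support tends to zero. It therefore suffices to approximate each $-\Delta+V\in\mathscr S(\Omega)$ by point interactions with centres in $\Omega$.

As in \cite{ACCS}, we regard the Foldy--Lax system as a quadrature of the Lippmann--Schwinger equation. This step is known, see also \cite{FHT,BFT}, and we include the short argument.

Take $\kappa^2>\|V\|_\infty$, and let $D$ be a ball that contains the support of $V$ in its interior. Let $\mathsf G:L^2(D)\to L^2(\R^3)$ and $\mathsf K:L^2(D)\to L^2(D)$ both have the kernel $\Phi(x-y)$. Then
\begin{equation}\label{LS}
(T+V)^{-1}=T^{-1}-\mathsf G(I+V\mathsf K)^{-1}V\mathsf G^*,\qquad T=-\Delta+\kappa^2 .
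\end{equation}
Place the centres at the points $y_j\in\varepsilon\mathbb Z^3$ where $V(y_j)\neq0$. Choose $\alpha_j$ so that $\Gamma_{jj}=-1/(\varepsilon^3V(y_j))$.

Let $[x]$ be the lattice point nearest to $x$. For small $\varepsilon$, formula \eqref{FL} is then \eqref{LS} with the following replacements:
\begin{itemize}
\item $V(x)$ becomes $V([x])$;
\item the kernel of $\mathsf G$ becomes $\Phi(x-[y])$;
\item the kernel of $\mathsf K$ becomes $\Phi([x]-[y])$ if $[x]\neq[y]$, and $0$ otherwise.
\end{itemize}
As $\varepsilon\to0$, the first converges uniformly. The second converges in Hilbert--Schmidt norm, because translations are continuous in $L^2$. The third is bounded by $C/|x-y|$, so it converges in Hilbert--Schmidt norm by dominated convergence. Since $I+V\mathsf K$ is invertible, so is $\Gamma$ for small $\varepsilon$, and the resolvents converge in norm. \qed

\section{The case of scattering data}\label{s:scat}
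\subsection{The convergence of the far fields}
Let $V_k$ be real bounded potentials supported in $\overline{B_\rho}$, and suppose that $-\Delta+V_k\to H$. Fix $\chi\in C_c^\infty(B_{\rho+1})$ equal to $1$ near $\overline{B_\rho}$. We call $u\in L^2_{loc}(\R^n)$ a \emph{wave for $H$}, with energy $E$ and incident field $u^I$, if
\begin{itemize}
\item $(\Delta+E)u=0$ for $|x|>\rho$, and $u-u^I$ satisfies the Sommerfeld radiation condition;
\item $\chi u\in\mathrm{Dom}(H)$ and $(H-E)(\chi u)=-[\Delta,\chi]u$.
\end{itemize}

\begin{lemma}\label{l:far}
Let $I\subset(0,\infty)$ be compact. Suppose that, for each $E\in I$, the only wave for $H$ with $u^I=0$ is zero. Then each incident plane wave with $E\in I$ has a unique wave for $H$. The far fields $u^\infty_{V_k}$ converge to its far field, uniformly in $\hat x$, $\theta$ and $E\in I$.
\end{lemma}

\begin{proof}
Let $E_k\to E$ in $I$ and $\theta_k\to\theta$. Let $u_k$ be the corresponding total fields for $V_k$. Put $\mu_k:=\max(1,\|u_k\|_{L^2(B_{\rho+2})})$ and $w_k:=u_k/\mu_k$. By interior estimates, the functions
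\[g_k:=(E_k-i)\chi w_k-[\Delta,\chi]w_k\]
are bounded in $L^2$. Hence
\[\chi w_k=R(-\Delta+V_k)g_k=R(H)g_k+o(1)\quad\text{in }L^2 .\]
The resolvent $R(H)$ is locally compact, since it is a norm limit of locally compact operators. So $\chi w_k$ is precompact in $L^2$.

Interior estimates give compactness of $w_k$ in $C^\infty(\{\rho<|x|<\rho+2\})$. Green's representation of the scattered field on the sphere $|x|=\rho+1$ extends this to the whole exterior and to the far fields. A subsequence of $w_k$ thus converges in $L^2_{loc}$, together with its far fields, to a wave for $H$.

If $\mu_k\to\infty$ along this subsequence, the limit has norm $1$ in $L^2(B_{\rho+2})$ and zero incident field. This is excluded by hypothesis. So $\mu_k$ is bounded, and $u_k$ converges to the unique wave for $H$ with incident field $e^{i\sqrt E\,\theta\cdot x}$. The convergence is uniform because the sequences $E_k$ and $\theta_k$ were arbitrary.
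\end{proof}

\subsection{Proof of Theorem \ref{t:scat}}
(1) The conditions \eqref{Sadm} are closed in norm. Conversely, let $S$ satisfy them. Then $S$ has an orthonormal basis of eigenvectors, and its eigenspaces are invariant under $\mathcal J$. We truncate the spectral decomposition and move the eigenvalue $-1$ slightly if it occurs. This approximates $S$ in norm by operators
\begin{equation}\label{cayley}
(I-iK)(I+iK)^{-1},\qquad K=\sum_{j=1}^mk_j\langle\cdot,\varphi_j\rangle\varphi_j,\qquad k_j\in\R\setminus\{0\},\quad\mathcal J\varphi_j=\varphi_j .
\end{equation}

Let $G_E$ be the outgoing free resolvent. Put $(\mathcal Ff)(\theta):=c\,\hat f(\sqrt E\,\theta)$, where $c>0$ is chosen so that $\operatorname{Im}G_E=\mathcal F^*\mathcal F$. For a bounded perturbation $W$ with compact support, the scattering matrix is given by
\[\varphi\mapsto\varphi-2i\mathcal FWu,\qquad u=\mathcal F^*\varphi-G_EWu .\]
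Apart from the identity, its kernel is a fixed multiple of the far field.

A Herglotz wave $\mathcal F^*\varphi$ that vanishes in $\Omega$ has $\varphi=0$. Also $\mathcal J\mathcal Ff=\mathcal F\bar f$. Hence $\mathcal FC_c^\infty(\Omega;\R)$ is dense among the $\mathcal J$-invariant functions. We may therefore assume that $\varphi_j=\mathcal Ff_j$ with $f_j\in C_c^\infty(\Omega;\R)$.

Define $\mathsf F$ as in \eqref{XM}, and put $\mathsf Z:=\mathcal F\mathsf F$ and $M:=\operatorname{diag}(k_j)$. Then $K=\mathsf ZM\mathsf Z^*$, and $\mathsf F^*G_E\mathsf F=P+i\mathsf Z^*\mathsf Z$ for a real symmetric matrix $P$. After a small change of the $k_j$, we can define $A:=(M^{-1}-P)^{-1}$. For $W=\mathsf FA\mathsf F^*$, the vector $\xi=A\mathsf F^*u$ satisfies
\[(M^{-1}+i\mathsf Z^*\mathsf Z)\xi=\mathsf Z^*\varphi .\]
The matrix on the left is invertible. Indeed, if it annihilates $\xi$, then taking the imaginary part of its quadratic form gives $\mathsf Z\xi=0$, and hence $\xi=0$. So the waves for $-\Delta+W$ are unique, and the scattering matrix is
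\[I-2i\mathsf Z(M^{-1}+i\mathsf Z^*\mathsf Z)^{-1}\mathsf Z^*=(I-iK)(I+iK)^{-1}.\]
By Proposition \ref{p:sep} and Lemma \ref{l:far}, this is a norm limit of scattering matrices $S_V(E)$ with $V\in C_c^\infty(\Omega;\R)$.

\smallskip
(2) Choose any real unitary map from $L^2(B_{7/4})$ onto $L^2(B_{7/4}\setminus B_{3/2})$. Extend it by the identity outside $B_{7/4}$ to a unitary map $\mathcal U:L^2(\R^n)\to L^2(\R^n\setminus B_{3/2})$. Let $-\Delta_D$ be the Dirichlet Laplacian in $B_{3/2}$, and set
\[H:=(-\Delta_D)\oplus\mathcal U(-\Delta)\mathcal U^* .\]
This operator is real and self-adjoint.

A function in the domain of $H_{\min}$ is the sum of an $H^2$ function supported in $\overline{B_1}$ and one supported in $\{|x|\geq2\}$. On each of these, $H$ acts as $-\Delta$. So (b) holds. The resolvent of $H$ is locally compact, because $\mathcal U$ intertwines the restrictions to large balls. Moreover, $H$ acts as $-\Delta$ outside $B_2$. Thus (c) follows from Lemma \ref{l:A}(1).

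Theorem \ref{t:main} provides $V_k\in C_c^\infty(\Omega;\R)$ with $-\Delta+V_k\to H$. By \eqref{bdd}, $-\Delta+V_k+q\to H+q$ for every $q$ as in the statement.

Let $u$ be a wave for $H+q$ with $E\in I$. Its restriction to $B_{3/2}$ vanishes, since $E$ is not an eigenvalue of $-\Delta_D+q$. The rest of $u$ equals $\mathcal U\tilde u$, where $\tilde u$ solves the Helmholtz equation in all of $\R^n$. The difference $\tilde u-u^I$ is an entire radiating solution, so it is zero. Hence the waves are unique and their far fields vanish. Lemma \ref{l:far} gives the conclusion.

\smallskip
For $n=3$, Theorem \ref{t:cluster} allows us to use clusters in both parts. \qed

\appendix
\section{A criterion for norm resolvent convergence}
We say that $H$ is \emph{free outside} a ball if $Hu=-\Delta u$ outside that ball, in the sense of distributions, for every $u\in\mathrm{Dom}(H)$.

\begin{lemma}\label{l:A}
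Let $H$ be self-adjoint and free outside a ball, with $R(H)$ locally compact.
\begin{enumerate}
\item The operator $R(H)-R(-\Delta)$ is compact.
\item Let $H_k$ be self-adjoint and free outside the same ball. Suppose that $f_k\rightharpoonup f$ in $L^2$ implies $R(H_k)f_k\to R(H)f$ in $L^2_{loc}$. Then $H_k\to H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $w_k\in L^2(\R^n)$ solves $(-\Delta-i)w_k=0$ outside the ball, and that $w_k\to0$ in $L^2_{loc}$. Let $\chi\in C_c^\infty$ equal $1$ near the closed ball. Then
\[(-\Delta-i)\big((1-\chi)w_k\big)=2\nabla\cdot(w_k\nabla\chi)-w_k\Delta\chi\to0\quad\text{in }H^{-1}.\]
Hence $w_k\to0$ in $L^2(\R^n)$.

For (1), apply this to $w_k=(R(H)-R(-\Delta))f_k$ with $f_k\rightharpoonup0$.

If (2) failed, there would be unit vectors $f_k$, along a subsequence, for which $w_k=(R(H_k)-R(H))f_k$ stays bounded away from zero in norm. We may assume that $f_k\rightharpoonup f$. The hypothesis and local compactness give $w_k\to0$ in $L^2_{loc}$. This contradicts the first paragraph.
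\end{proof}

\section{The limit of the modulated projections}
\begin{lemma}\label{l:B}
Let $g$ be a profile and let $s_N=g\cos\big(\nu_N\theta-(n-2)\pi/4\big)$. Then $s_N\Pi_Ns_N\to(4\pi)^{-1}A_g^*A_g$ in the weak operator topology.
\end{lemma}

\begin{proof}
Let $Y_{m,k}$ be a real orthonormal basis of $L^2(\Sp')$ consisting of spherical harmonics, where $m$ is the degree. For $n=2$, it consists of $1/\sqrt2$, of degree $0$, and $(\omega\cdot e')/\sqrt2$, of degree $1$. An orthonormal basis of the range of $\Pi_N$ is
\[(\sin\theta)^{-(n-2)/2}\,w_{N,m}(\theta)\,Y_{m,k}(\omega),\qquad m\leq N .\]
Here $w_{N,m}$ is the function $(\sin\theta)^{\mu+1/2}P^{(\mu,\mu)}_{N-m}(\cos\theta)$, with $\mu=m+(n-3)/2$, normalized in $L^2(0,\pi)$.

We use Darboux's formula and the norms of the Jacobi polynomials, see \cite[Theorem 8.21.8 and (4.3.3)]{Sz}. For fixed $m$, they give
\[w_{N,m}(\theta)=\sqrt{\frac2\pi}\,\cos\Big(\nu_N\theta-\frac{(n-2)\pi}4-\frac{m\pi}2\Big)+O(N^{-1}),\]
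uniformly on compact subsets of $(0,\pi)$.

Let $\varphi\in L^2(\Sp)$. The function $g\varphi$ vanishes near the poles. By the Riemann--Lebesgue lemma, the coefficient of $s_N\varphi$ with index $(m,k)$ in this basis tends to
\[\frac1{\sqrt{2\pi}}\cos\frac{m\pi}2\ \langle A_g\varphi,Y_{m,k}\rangle .\]
Multiplication by a function of $\theta$ preserves the degree in $\omega$. So the coefficients with $m>m_0$ have total square sum at most the squared norm of the part of $g\varphi$ of degree greater than $m_0$ in $\omega$. This bound is uniform in $N$ and tends to zero as $m_0\to\infty$. Therefore
\[\|\Pi_Ns_N\varphi\|^2\to\frac1{2\pi}\sum_{m\text{ even}}\sum_k|\langle A_g\varphi,Y_{m,k}\rangle|^2=\frac1{2\pi}\|(A_g\varphi)_{\rm even}\|^2,\]
where the even part is taken with respect to $\omega\mapsto-\omega$. Since $A_g\varphi$ is supported in $\{\omega\cdot e'>0\}$, its even part has squared norm $\frac12\|A_g\varphi\|^2$. Polarization finishes the proof.
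\end{proof}

\begin{thebibliography}{99}

\bibitem{AGHH} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, and H. Holden, \emph{Solvable models in quantum mechanics}, second edition, AMS Chelsea, Providence, 2005.

\bibitem{ACCS} H. Ammari, D.P. Challa, A.P. Choudhury, and M. Sini, The equivalent media generated by bubbles of high contrasts: Volumetric metamaterials and metasurfaces, \emph{Multiscale Model. Simul.}, \textbf{18}, 240--293 (2020).

\bibitem{BEHL} J. Behrndt, P. Exner, M. Holzmann, and V. Lotoreichik, Approximation of Schr\"odinger operators with $\delta$-interactions supported on hypersurfaces, \emph{Math. Nachr.}, \textbf{290}, 1215--1248 (2017).

\bibitem{BFT} J.F. Brasche, R. Figari, and A. Teta, Singular Schr\"odinger operators as limits of point interaction Hamiltonians, \emph{Potential Anal.}, \textbf{8}, 163--178 (1998).

\bibitem{CS1} M. Camar-Eddine and P. Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence, \emph{Math. Models Methods Appl. Sci.}, \textbf{12}, 1153--1176 (2002).

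\bibitem{CS2} M. Camar-Eddine and P. Seppecher, Determination of the closure of the set of elasticity functionals, \emph{Arch. Ration. Mech. Anal.}, \textbf{170}, 211--245 (2003).

\bibitem{CET} T. Cheon, P. Exner, and O. Turek, Approximation of a general singular vertex coupling in quantum graphs, \emph{Ann. Physics}, \textbf{325}, 548--578 (2010).

\bibitem{DM} G. Dal Maso and U. Mosco, Wiener's criterion and $\Gamma$-convergence, \emph{Appl. Math. Optim.}, \textbf{15}, 15--63 (1987).

\bibitem{Ex} P. Exner, Leaky quantum graphs: a review, in \emph{Analysis on graphs and its applications}, Proc. Sympos. Pure Math. \textbf{77}, Amer. Math. Soc., 523--564 (2008).

\bibitem{EK} P. Exner and S. Kondej, Curvature-induced bound states for a $\delta$ interaction supported by a curve in $\R^3$, \emph{Ann. Henri Poincar\'e}, \textbf{3}, 967--981 (2002).

\bibitem{ENZ} P. Exner, H. Neidhardt, and V.A. Zagrebnov, Potential approximations to $\delta'$: an inverse Klauder phenomenon with norm-resolvent convergence, \emph{Comm. Math. Phys.}, \textbf{224}, 593--612 (2001).

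\bibitem{FHT} R. Figari, H. Holden, and A. Teta, A law of large numbers and a central limit theorem for the Schr\"odinger operator with zero-range potentials, \emph{J. Stat. Phys.}, \textbf{51}, 205--214 (1988).

\bibitem{Fong} B.H. Fong, J.S. Colburn, J.J. Ottusch, J.L. Visher, and D.F. Sievenpiper, Scalar and tensor holographic artificial impedance surfaces, \emph{IEEE Trans. Antennas Propag.}, \textbf{58}, 3212--3221 (2010).

\bibitem{GH} Yu.D. Golovaty and R.O. Hryniv, On norm resolvent convergence of Schr\"odinger operators with $\delta'$-like potentials, \emph{J. Phys. A}, \textbf{43}, 155204 (2010).

\bibitem{GKLU} A. Greenleaf, Y. Kurylev, M. Lassas, and G. Uhlmann, Approximate quantum and acoustic cloaking, \emph{J. Spectr. Theory}, \textbf{1}, 27--80 (2011).

\bibitem{MS} G.W. Milton and P. Seppecher, Realizable response matrices of multi-terminal electrical, acoustic and elastodynamic networks at a given frequency, \emph{Proc. R. Soc. A}, \textbf{464}, 967--986 (2008).

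\bibitem{OT} R. Oliveira and B.M. Terhal, The complexity of quantum spin systems on a two-dimensional square lattice, \emph{Quantum Inf. Comput.}, \textbf{8}, 900--924 (2008).

\bibitem{Ramm} A.G. Ramm, Distribution of particles which produces a ``smart'' material, \emph{J. Stat. Phys.}, \textbf{127}, 915--934 (2007).

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, fourth edition, Amer. Math. Soc., Providence, 1975.

\end{thebibliography}
\end{document}
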